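\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,times}
\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Exp}[1]{\langle #1 \rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[1]

\title[Von Neumann algebras of $q$-L\'evy processes]{Von Neumann algebras of $q$-L\'evy processes and $q$-Poisson variables}
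\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $0<\abs{q}<1$, we determine the von Neumann algebra generated by a $q$-L\'evy process with bounded jumps. If both jumps and a Gaussian part are present, it is a II$_\infty$ factor. For a pure jump process it is of type I. In that case it consists of all bounded operators when the total jump intensity is infinite, and otherwise its center is generated by one explicit operator. We also show that finite families of $q$-Poisson variables undergo a transition. A fixed number $d \geq 2$ of them, with total rate greater than one, generate a type III factor for small $q \neq 0$. For fixed $q \neq 0$ and fixed individual rate, sufficiently many generate a type I algebra.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $q$ with $0 < \abs{q} < 1$. Consider a complex star-algebra $\mc{M}$, possibly without a unit, carrying a positive star-linear functional $\Exp{\cdot}$. Let $H$ be the Hilbert space obtained from the form $\Exp{f^\ast g}$, and $\hat{f}$ the image of $f$ in $H$. We assume that $H$ is non-zero and separable, and that left multiplication by each $f$ defines a bounded operator $\pi(f)$ on it. On the $q$-Fock space $\F$ of $H$, with creation operators $\ell$ and gauge operators $p$, put
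\[
W(f) = \ell(\hat{f}) + \ell(\widehat{f^\ast})^\ast + p(\pi(f)), \qquad X(f) = W(f) + \Exp{f}.
\]
For suitable $\mc{M}$ these are the $q$-L\'evy processes of Anshelevich \cite{AnsQCum,AnsQLevy}, and in particular the $q$-Poisson process. The subject of this article is the von Neumann algebra
\[
\A = \set{X(f) : f \in \mc{M}}''.
\]
Denote by $\Omega$ the vacuum vector and by $\varphi$ its vector state. The Wick product $W(f_1, \ldots, f_n)$ is a polynomial in the $X$'s which sends $\Omega$ to $\hat{f}_1 \otimes \ldots \otimes \hat{f}_n$. Thus $\Omega$ is cyclic for $\A$.

Two extreme cases are well understood. The $q$-Gaussian algebras with at least two generators are II$_1$ factors \cite{BKS,Ricard}. For $q=0$, Yang \cite{Yang} showed that a free L\'evy process generates an interpolated free group factor, up to a possible one-dimensional summand. For the remaining processes, Anshelevich \cite{AnsQLevy} proved that $\Omega$ separates the polynomials and that $\A$ has no normal tracial state, and left the structure of $\A$ open. To our knowledge, its type and center have not been found for any of them.

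Our starting point is the computation in Section~5 of \cite{AnsProduct},
\begin{equation}
\label{Eq:Anomaly}
\varphi[W(f_0) W(f_1, f_2, f_3) W(f_4)]
= q(1-q) \bigl( \Exp{f_0 f_2} \Exp{f_1 f_3 f_4} - \Exp{f_0 f_2 f_4} \Exp{f_1 f_3} \bigr),
\end{equation}
which disproved the expected product formula for these Wick products. Section~6 of that paper attributes the failure to a possible discontinuity of multiplication in $L^2(\varphi)$. A right multiplication is continuous exactly when it extends to an element of $\A'$, so this is a question about the commutant.

We compute $\A'$ whenever $\mc{M}$ is non-atomic (Theorem~\ref{Thm:Main}). This includes the $q$-L\'evy processes with bounded jumps, for which the answer is as follows. Let $\lambda$ be the length of the time interval multiplied by the total mass of the L\'evy measure, and assume that this measure is non-zero.
\begin{itemize}
\item
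If there is a Gaussian part, $\A$ is a II$_\infty$ factor, the infinite amplification of the $q$-Gaussian factor.
\item
If there is no Gaussian part and $\lambda = \infty$, then $\A = B(\F)$. In particular, the $q$-Poisson process on $[0, \infty)$ is irreducible.
\item
If there is no Gaussian part and $\lambda < \infty$, then $\A$ is the commutant of a single operator $Z$, which has the $q$-Poisson distribution with rate $\lambda$. One may think of $Z$ as the total number of jumps.
\end{itemize}
In none of these cases is $\Omega$ separating. For the $q$-Poisson process on $[0,\infty)$, right multiplication by an increment is not even closable.

Finite families behave differently, and require different methods. Take the increments of the $q$-Poisson process over $d \geq 2$ consecutive intervals of length one.
\begin{itemize}
\item
For fixed $d$ and small $q \neq 0$, the vacuum is separating and $\A$ is a type III factor (Theorem~\ref{Thm:III}). The obstruction to semifiniteness is the coefficient \eqref{Eq:Anomaly}.
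\item
For fixed $q \neq 0$ and large $d$, the algebra is again the type I algebra $\set{Z}'$ (Theorem~\ref{Thm:Large}).
\end{itemize}
For a different deformation, the appearance of a type I summand as the number of generators grows was found by Ricard \cite{Ricard-t}.

Section~\ref{Sec:Right} describes the operators which always commute with $\A$, and gives a criterion for them to exhaust the commutant. Section~\ref{Sec:Non-atomic} treats non-atomic algebras and L\'evy processes. Sections~\ref{Sec:Small} and \ref{Sec:Large} concern finite families. The last three sections can be read independently.

\section{Right operators}
\label{Sec:Right}

\begin{Notation}[Background on the Fock space]
Inner products are linear in the second variable. The space $\F$ is the completion of $\bigoplus_{n \geq 0} H^{\otimes n}$, with different degrees orthogonal, for the inner product \cite{BS91}
\[
\ip{h_1 \otimes \ldots \otimes h_n}{k_1 \otimes \ldots \otimes k_n} = \sum_{\sigma \in \mathrm{Sym}(n)} q^{\mathrm{inv}(\sigma)} \prod_i \ip{h_i}{k_{\sigma(i)}}.
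\]
Outside of $\F$, the space $H^{\otimes n}$ has its usual inner product. Let $N$ be the degree operator and $[n] = (1-q^n)/(1-q)$. Note that $1 - \abs{q} \leq [n] \leq (1 - \abs{q})^{-1}$ for $n \geq 1$. The left and right creation operators $\ell(h) \xi = h \otimes \xi$ and $r(h) \xi = \xi \otimes h$ are exchanged by the unitary which reverses tensors. They satisfy
\begin{equation}
\label{Eq:Relations}
\begin{gathered}
\ell(h)^\ast \ell(k) = \ip{h}{k} + q \ell(k) \ell(h)^\ast, \\
[r(k), \ell(h)] = 0, \qquad [r(k)^\ast, \ell(h)] = \ip{k}{h} q^N.
\end{gathered}
\end{equation}
Write $s(h) = \ell(h) + \ell(h)^\ast$ and $s^r(h) = r(h) + r(h)^\ast$. For a unit vector $h$, it follows from \eqref{Eq:Relations} and the grading that $\F$ is the orthogonal sum of the spaces $\ell(h)^n \ker \ell(h)^\ast$, and that $\ell(h) \ell(h)^\ast = [n]$ on the $n$'th of them.

Operators on $H$ will act on $H \otimes \F$ through the first factor. Let $\ket{h} : \F \rightarrow H \otimes \F$ be the map $\xi \mapsto h \otimes \xi$, and $\bra{h}$ its adjoint. Define $A : \F \rightarrow H \otimes \F$ by $A^\ast \ket{h} = \ell(h)$. The gauge operator is $p(T) = A^\ast T A$. By \cite{BS91,Bozejko}, there is $c_q > 0$, depending only on $q$, such that
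\begin{equation}
\label{Eq:Bozejko}
c_q \leq A A^\ast \leq (1 - \abs{q})^{-1}.
\end{equation}
So $A^\ast$ is an isomorphism of $H \otimes \F$ onto $\Omega^\perp$. If $\Sigma$ is the flip on $H \otimes H$, then \eqref{Eq:Relations} says that $A A^\ast = 1 + q (1 \otimes A^\ast) \Sigma (1 \otimes A)$. Hence
\begin{equation}
\label{Eq:Near-one}
\norm{A A^\ast - 1} \leq \abs{q}/(1 - \abs{q}).
\end{equation}

Finally, let $K \subset H$ be a closed real subspace on which the inner product is real. On the Fock space of $K + iK$, the algebra $\Gamma_q(K) = \set{s(k) : k \in K}''$ has $\Omega$ as a cyclic and separating trace vector, and its commutant is $\set{s^r(k) : k \in K}''$. It is a II$_1$ factor if $\dim K = \infty$. See \cite{BS94,BKS}.
\end{Notation}

\begin{Notation}
\label{Notation:Cases}
Let $\mc{M}^2$ be the span of the products $fg$, and $H_1$ the closure of its image in $H$. Thus $H_1^\perp$ is the common kernel of the $\pi(f)$. Define the \emph{mass}
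\[
\lambda = \sup \set{\abs{\Exp{f}}^2 : f \in \mc{M}^2, \ \Exp{f^\ast f} \leq 1}.
\]
We define a subspace $H_0$, a set of operators $\mc{S}$, and a von Neumann algebra $\mc{R}$, in two cases.

\emph{Finite mass.} There is $\omega \in H_1$ with $\norm{\omega}^2 = \lambda$ and $\Exp{f} = \ip{\omega}{\hat{f}}$ on $\mc{M}^2$. Since $\ip{\hat{f}}{\hat{g}} = \Exp{f^\ast g} = \ip{\pi(f) \omega}{\hat{g}}$, we have $\hat{f} = \pi(f) \omega$. So $H = H_1$ and $\lambda > 0$. Put $e = \omega/\sqrt{\lambda}$ and
\[
B = A + \ket{\omega}, \qquad \Lambda = B^\ast B = s(\omega) + p(1) + \lambda, \qquad Z = s^r(\omega) + [N] + \lambda.
\]
Then $X(f) - B^\ast \pi(f) B$ is a scalar. If $\mc{M}$ is unital, $\lambda = \Exp{1}$, $\omega = \hat{1}$, and $\Lambda = X(1)$. Let
\[
H_0 = \mf{C} e, \qquad \mc{S} = \set{\Lambda}, \qquad \mc{R} = \set{Z}''.
\]

\emph{Infinite mass.} Let $H_0 = H_1^\perp$, the Gaussian part of $H$; compare with the decomposition in \cite{Yang}. Let $K$ be the closure of the projection of $\{\hat{f} : f = f^\ast\}$ onto $H_0$. We assume that the inner product is real on $K$, so that $H_0 = K + iK$. This is vacuous if $H_0 = 0$. It also holds if $\Exp{\cdot}$ is a trace, since then $\hat{f} \mapsto \widehat{f^\ast}$ is an anti-unitary involution preserving $H_1$. Let
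\[
\mc{S} = \set{s(k) : k \in K}, \qquad \mc{R} = \set{s^r(k) : k \in K}''.
\]

In both cases, $\F_0 \subset \F$ is the Fock space of $H_0$, and $P_0$ is the projection onto it.
\end{Notation}

\begin{Lemma}
\label{Lemma:R}
We have $\mc{R} \subset \A'$. The space $\F_0$ is invariant under $\mc{S}$ and equals $\overline{\mc{R} \Omega}$, and $(\mc{S}|_{\F_0})' = \mc{R}|_{\F_0}$.
\end{Lemma}

\begin{proof}
Let $\lambda < \infty$. By \eqref{Eq:Relations} and the identity $[n+1] - [n] = q^n$, we have $[Z, \ell(h)] = (\ell(h) + \ip{\omega}{h}) q^N$. Equivalently,
\begin{equation}
\label{Eq:Intertwine}
Z B^\ast = B^\ast \bigl(1 \otimes (Z + q^N)\bigr).
\end{equation}
This relation and its adjoint show that $Z$ commutes with every $B^\ast T B$, $T \in B(H)$. On $\F_0$, the operators $\Lambda$ and $Z$ coincide and have $\Omega$ as a cyclic vector. The remaining claims follow.

Let $\lambda = \infty$. For self-adjoint $f$, write $\hat{f} = k + h$ with $k \in K$, $h \in H_1$. For an orthonormal basis $(e_i)$ of $H_1$,
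\begin{equation}
\label{Eq:Levy-Ito}
W(f) = s(k) + s(h) + \sum_i \ell(\pi(f) e_i) \ell(e_i)^\ast,
\end{equation}
where the sum converges strongly. By \eqref{Eq:Relations}, each term commutes with $\mc{R}$. The remaining claims are the properties of $\Gamma_q(K)$ recalled above.
\end{proof}

\begin{Lemma}
\label{Lemma:Criterion}
Suppose that $\mc{S} \subset \A$.
\begin{enumerate}
\item[(a)]
If $P_0 \in \A$, then $\A' = \mc{R}$.
\item[(b)]
If $\ell(h) \ell(h)^\ast \in \A$ for all $h \perp H_0$, then $P_0 \in \A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Any $T \in \A'$ restricts to an operator on $\F_0$ commuting with $\mc{S}$. So it agrees on $\Omega$ with an element of $\mc{R}$. Since $\Omega$ separates $\A'$, it is equal to that element.

(b) Let $E$ be the closed span of the ranges of $y \ell(h)$, where $h \perp H_0$ and $y$ is a product, possibly empty, of elements of $\mc{S}$. Since $y \ell(h) \ell(h)^\ast y^\ast \in \A$, the projection onto $E$ is in $\A$. Clearly $E \perp \F_0$. Conversely, $\F_0^\perp$ is spanned by the tensors $k_1 \otimes \ldots \otimes k_j \otimes h \otimes \xi$, where $\xi$ is homogeneous, $h \perp H_0$, and the $k_i$ equal $\omega$ or lie in $K$, according to the case. Such a tensor differs from some $y \ell(h) \xi$ by a vector of lower degree in $\F_0^\perp$. By induction on the degree, $E = \F_0^\perp$.
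\end{proof}

\section{Non-atomic algebras and L\'evy processes}
\label{Sec:Non-atomic}

\begin{Defn}
The pair $(\mc{M}, \Exp{\cdot})$ is \emph{non-atomic} if $\mc{M}$ is a star-ideal in a unital star-algebra containing unitaries $u_n$ such that, for every $f \in \mc{M}$, both $\widehat{u_n f}$ and $\widehat{f u_n^\ast}$ tend weakly to zero in $H$.
\end{Defn}

Left multiplication by $u_n$ is then a unitary on $H$, which we also denote by $u_n$, and $u_n \rightarrow 0$ weakly. These unitaries preserve $H_1$ and $H_1^\perp$, so each of these spaces is zero or infinite dimensional.

\begin{Example}
\label{Example:Non-atomic}
A diffuse von Neumann algebra with a normal positive functional is non-atomic, since it contains a weak-$\ast$ null sequence of unitaries. So is $(L^1 \cap L^\infty)(\mf{R})$ with the Lebesgue integral, with $u_n(x) = e^{inx}$.

For L\'evy processes, let $I = [0,t)$ with $0 < t \leq \infty$, and let $\mc{N}$ be a star-algebra with a functional $\psi$ satisfying the assumptions of the introduction. Let $\mc{M}$ consist of the $\mc{N}$-valued step functions on $I$ with bounded support, and $\Exp{f} = \int_I \psi(f(x)) \,dx$. Here we take the Rademacher functions as the $u_n$.
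\end{Example}

Weak limits along an orthonormal sequence were used in \cite{BKS} to prove factoriality of $q$-Gaussian algebras. We take two such limits in a crossing pattern. The result differs from a polynomial by a term with the same coefficient $q(1-q)$ as in \eqref{Eq:Anomaly}.

\begin{Prop}
\label{Prop:Crossing}
Let $(\mc{M}, \Exp{\cdot})$ be non-atomic, and denote $\beta(f) = \ell(\hat{f}) + \Exp{f}$.
\begin{enumerate}
\item[(a)]
For $f, g \in \mc{M}$, $W(u_n f)^\ast W(u_n g) \rightarrow X(f^\ast g)$ weakly.
\item[(b)]
For $f, g \in \mc{M}^2$, $\beta(f) \beta(g)^\ast \in \A$.
\end{enumerate}
\end{Prop}

\begin{proof}
Denote
\begin{gather*}
B_f = \pi(f) A + \ket{\hat{f}}, \qquad C_f = q \pi(f) A + \ket{\hat{f}}, \qquad L_n = A^\ast u_n, \\
\gamma(f) = q \ell(\hat{f}) + \Exp{f}, \qquad W'(f) = q \ell(\hat{f}) + q \ell(\widehat{f^\ast})^\ast + q^2 p(\pi(f)).
\end{gather*}
Then $B_f^\ast B_g = X(f^\ast g)$, $\pi(g) B_f = B_{gf}$, $B_f^\ast \ket{\hat{g}} = \beta(f^\ast g)$, and $C_f^\ast \ket{\hat{g}} = \gamma(f^\ast g)$. All sequences below are bounded. If $h_n \rightarrow 0$ weakly, then $\ell(h_n)^\ast \rightarrow 0$ strongly, as one checks on simple tensors. Therefore
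\begin{equation}
\label{Eq:Strong}
W(u_n f) - L_n B_f \rightarrow 0, \qquad W'(u_n f) - q L_n C_f \rightarrow 0 \qquad \text{strongly}.
\end{equation}
We claim that for $x \in H$ and $T \in B(H)$, in the weak operator topology,
\begin{equation}
\label{Eq:Weak}
\begin{gathered}
L_n^\ast L_n \rightarrow 1, \qquad L_n^\ast \ell(x) L_n \rightarrow q (1 \otimes \ell(x)), \\
L_n^\ast p(T) L_n - u_n^\ast T u_n \rightarrow q^2 (1 \otimes p(T)).
\end{gathered}
\end{equation}
Put $h_n = u_n h$ and $k_n = u_n k$, so that $\bra{h} L_n^\ast y L_n \ket{k} = \ell(h_n)^\ast y \ell(k_n)$. By \eqref{Eq:Relations}, $\ell(h_n)^\ast \ell(k_n) \rightarrow \ip{h}{k}$ strongly, and
\[
\ell(h_n)^\ast \ell(x) \ell(k_n) = \ip{h_n}{x} \ell(k_n) + q \ell(x) \ell(h_n)^\ast \ell(k_n).
\]
This gives the first two limits. For the third, $A \ell(k_n) = \ket{k_n} + q (1 \otimes \ell(k_n)) A$, so
\begin{multline*}
\ell(h_n)^\ast p(T) \ell(k_n) = \ip{h_n}{T k_n} + q \ell(k_n) \ell(T^\ast h_n)^\ast + q \ell(T k_n) \ell(h_n)^\ast \\
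+ q^2 A^\ast \bigl( T \otimes \ell(h_n)^\ast \ell(k_n) \bigr) A.
\end{multline*}
The two middle terms tend to zero, which proves \eqref{Eq:Weak}.

Part (a) follows from \eqref{Eq:Strong} and \eqref{Eq:Weak}. So does the weak convergence
\[
W(u_n f_2)^\ast W(g) W(u_n f_4) - X(f_2^\ast u_n^\ast g u_n f_4) \rightarrow B_{f_2}^\ast (1 \otimes W'(g)) B_{f_4}.
\]
Hence the right-hand side is in $\A$ for all $g, f_2, f_4$. In particular $\A$ contains
\[
y_n = W(u_n f_1)^\ast B_{f_2}^\ast \bigl(1 \otimes W'(u_n f_3)\bigr) B_{f_4}.
\]
By \eqref{Eq:Strong}, $y_n - q B_{f_1}^\ast T_n B_{f_4} \rightarrow 0$ weakly, where $T_n = L_n^\ast B_{f_2}^\ast (1 \otimes L_n C_{f_3})$. By \eqref{Eq:Weak}, for $g_1, g_2 \in \mc{M}$,
\[
\bra{\hat{g}_1} T_n \ket{\hat{g}_2} = \bra{\hat{g}_1} L_n^\ast \beta(f_2^\ast g_2) L_n C_{f_3} \rightarrow \gamma(f_2^\ast g_2) \gamma(f_3^\ast g_1)^\ast.
\]
The first relation in \eqref{Eq:Relations} can be written as
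\[
\gamma(g) \gamma(f)^\ast = q \bigl( \beta(f)^\ast \beta(g) - \Exp{f^\ast g} \bigr) + (1-q) \Exp{f^\ast} \Exp{g}.
\]
Therefore $T_n \rightarrow q \bigl( B_{f_3} B_{f_2}^\ast - \pi(f_3 f_2^\ast) \bigr) + (1-q) \ket{\hat{f}_3} \bra{\hat{f}_2}$, and $y_n$ converges weakly to
\[
q^2 \bigl( X(f_1^\ast f_3) X(f_2^\ast f_4) - X(f_1^\ast f_3 f_2^\ast f_4) \bigr) + q (1-q) \beta(f_1^\ast f_3) \beta(f_4^\ast f_2)^\ast.
\]
Since $q(1-q) \neq 0$, part (b) follows.
\end{proof}

If $H_1 = 0$, then $\A = \Gamma_q(K)$. The following theorem covers all the other cases.

\begin{Thm}
\label{Thm:Main}
Let $0 < \abs{q} < 1$, and let $(\mc{M}, \Exp{\cdot})$, as in Notation~\ref{Notation:Cases}, be non-atomic with $H_1 \neq 0$. Then $\A' = \mc{R}$. Moreover:
\begin{enumerate}
\item[(a)]
If $\lambda = \infty$ and $H_0 = 0$, then $\A = B(\F)$.
\item[(b)]
If $\lambda = \infty$ and $H_0 \neq 0$, then $\A \simeq \Gamma_q(K) \mathbin{\bar{\otimes}} B(\ell^2)$ is a II$_\infty$ factor.
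\item[(c)]
If $\lambda < \infty$, then $\A = \set{Z}'$, with center $\set{Z}''$. Let $\mu$ be the distribution of $Z$ in the vacuum state, the $q$-Poisson distribution with rate $\lambda$. Then
\[
\A \simeq
\begin{cases}
L^\infty((0,\infty), \mu) \mathbin{\bar{\otimes}} B(\ell^2), & (1-q) \lambda \geq 1, \\
\mf{C} \oplus \bigl( L^\infty((0,\infty), \mu) \mathbin{\bar{\otimes}} B(\ell^2) \bigr), & (1-q) \lambda < 1.
\end{cases}
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\lambda = \infty$. There are $g_n \in \mc{M}^2$ with $\Exp{g_n} = 1$ and $\hat{g}_n \rightarrow 0$, so that $\beta(g_n) \rightarrow 1$ in norm. By Proposition~\ref{Prop:Crossing}, $\ell(h) \in \A$ for all $h \in H_1$. By \eqref{Eq:Levy-Ito}, $\mc{S} \subset \A$. Lemma~\ref{Lemma:Criterion} now gives $P_0 \in \A$ and $\A' = \mc{R}$, and in particular (a).

In case (b), $\dim K = \infty$. Restriction to $\F_0$ is faithful on $\A'$, so $\A'$ is a factor. Hence $\A$ is a factor, with the II$_1$ corner $P_0 \A P_0 = \Gamma_q(K)$. It is infinite, since for non-zero $h \in H_1$ the polar part of $\ell(h)$ is a non-unitary isometry. As $\F$ is separable, (b) follows.

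Let $\lambda < \infty$. For $f, g \in \mc{M}^2$ we have $\beta(f) \beta(g)^\ast = B^\ast \ket{\hat{f}} \bra{\hat{g}} B$. Since $H_1 = H$, Proposition~\ref{Prop:Crossing} implies that $B^\ast T B \in \A$ for all $T \in B(H)$. Taking $T = 1$ gives $\Lambda$, and taking $T = \ket{h} \bra{h}$ with $h \perp \omega$ gives $\ell(h) \ell(h)^\ast$. By Lemma~\ref{Lemma:Criterion}, $\A' = \set{Z}''$. This algebra is isomorphic to $L^\infty(\mu)$, because $\Omega$ separates it.

It remains to find the multiplicity of $Z$. For $\xi$ with homogeneous components $\xi_n$, the equation $B \xi = 0$ says that $A \xi_{n+1} = - \omega \otimes \xi_n$. Since $A$ is injective on $\Omega^\perp$, up to a scalar $\xi_n = (-\omega)^{\otimes n}/[n]!$, where $[n]! = [1] \cdots [n]$. Then
\[
\norm{\xi_n}^2 = \frac{((1-q) \lambda)^n}{(1-q)(1-q^2) \cdots (1-q^n)}.
\]
So $\ker B$ is a line in $\F_0$ if $(1-q) \lambda < 1$, and is zero otherwise. The projection onto $\ker B = \ker \Lambda$ is in the center of $\A$, and corresponds to the point $0$ in $L^\infty(\mu)$.

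Let $Z_\infty$ be the direct sum of countably many copies of $Z + q^N$. By \eqref{Eq:Intertwine} and polar decomposition, $Z|_{(\ker B)^\perp}$ is unitarily equivalent to a direct summand of $Z_\infty$. On $\omega^\perp \otimes \F$, the operator $B^\ast$ equals $A^\ast$ and so is injective. Since $\dim \omega^\perp = \infty$, the same argument shows that $Z_\infty$ is equivalent to a direct summand of $Z|_{(\ker B)^\perp}$. By the Schr\"oder--Bernstein theorem for representations, the two are equivalent. Thus $Z$ has uniform infinite multiplicity on $(\ker B)^\perp$, which proves (c).
\end{proof}

Following \cite{AnsQLevy}, a $q$-L\'evy process is given by a non-zero finite measure $\nu$ on $\mf{R}$ with compact support. In Example~\ref{Example:Non-atomic}, take $\mc{N} = x \mf{C}[x]$, with $\psi(x) = 0$ and $\psi(x^{k+2}) = \int x^k \,d\nu$ for $k \geq 0$. The process is $X_s = X(\mathbf{1}_{[0,s)} \otimes x)$. Its Gaussian variance is $\nu(\set{0})$, and its L\'evy measure is $x^{-2} \,d\nu(x)$ on $\mf{R} \setminus \set{0}$. The centered $q$-Poisson process has $\nu = \delta_1$.

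\begin{Cor}
\label{Cor:Levy}
Suppose that $\nu$ is not concentrated at $0$, and let $0 < t \leq \infty$. The von Neumann algebra generated by $\set{X_s : s < t}$ in its vacuum representation is given by Theorem~\ref{Thm:Main}(b) if $\nu(\set{0}) > 0$. If $\nu(\set{0}) = 0$, it is given by (a) or (c), with $\lambda = t \int x^{-2} \,d\nu(x)$.
\end{Cor}

\begin{proof}
By Proposition~\ref{Prop:Crossing}(a) and induction on $k$, this algebra contains all $X(\mathbf{1}_J \otimes x^k)$ for bounded intervals $J \subset I$. (If $t < \infty$, note that $X_s \rightarrow X_t$ strongly as $s \uparrow t$.) So it equals $\A$. We may identify $H$ with $L^2(I) \otimes L^2(\nu)$, with $\hat{f} = f/x$ and $\pi(f)$ the multiplication by $f$. Then $H_1^\perp$ consists of the functions supported on $\set{x = 0}$. The mass is finite if and only if $\hat{f} = \pi(f) \omega$ for some $\omega \in H$ and all $f$, that is, if and only if $1/x \in H$. In that case $\omega = 1/x$.
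\end{proof}

We can now settle the continuity question from \cite{AnsProduct}.

\begin{Cor}
In the setting of Theorem~\ref{Thm:Main}, let $\zeta \in \F$, and consider the right multiplication $y \Omega \mapsto y \zeta$, where $y$ runs over polynomials in the $X(f)$. It defines a bounded operator if and only if $\zeta \in \mc{R} \Omega$. If $\zeta \notin \F_0$, there are polynomials $y_n$ with $y_n \Omega \rightarrow 0$ and $y_n \zeta \rightarrow (1 - P_0) \zeta \neq 0$.
\end{Cor}

\begin{proof}
A bounded right multiplication is the same as an element of $\A'$ sending $\Omega$ to $\zeta$. For the second claim, $1 - P_0 \in \A$ is in the strong closure of the polynomials.
\end{proof}

For the $q$-Poisson process on $[0,\infty)$ we have $\F_0 = \mf{C} \Omega$. So for every $f$ there are polynomials $y_n \rightarrow 0$ in $L^2(\varphi)$ such that $y_n W(f) \rightarrow W(f)$ in $L^2(\varphi)$.

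\section{Finite families and small $q$}
\label{Sec:Small}

In this section $\mc{M} \neq \mf{C}$ is a finite-dimensional $C^\ast$-algebra and $\Exp{\cdot}$ is faithful. We identify $H$ with $\mc{M}$, so that $\omega$ is the unit. Constants may depend on $(\mc{M}, \Exp{\cdot})$, but not on $q$.

Right multiplication operators were introduced, as possibly unbounded operators, in \cite{AnsQLevy}. We first show that for small $q$ they are bounded, and close to the operators given by the $q=0$ formula: $\Phi_f^0 \Omega = f$ and
\[
\Phi_f^0 (\xi \otimes g) = \xi \otimes g \otimes f + \xi \otimes gf + \Exp{gf} \xi.
\]

\begin{Prop}
\label{Prop:Right}
For all sufficiently small $\abs{q}$ and every $f \in \mc{M}$, there is $\Phi_f \in \A'$ with $\Phi_f \Omega = f$ and $\norm{\Phi_f - \Phi_f^0} \leq C \abs{q} \norm{f}$. In particular, $\Omega$ is separating for $\A$.
\end{Prop}

\begin{proof}
Let $\mc{T}$ be the algebraic Fock space. Identify $H \otimes \mc{T}$ with $\mc{T}_+ = \bigoplus_{n \geq 1} H^{\otimes n}$, on which $\mc{M}$ acts through the first factor. Let $M_j$ move the $(j+1)$'st factor of a tensor to the front, and vanish in degrees at most $j$. Thus $M_0$ is the projection onto $\mc{T}_+$. Put
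\[
\varepsilon(g \otimes \xi) = \Exp{g} \xi, \qquad \mathsf{m}(g \otimes g' \otimes \xi) = g g' \otimes \xi,
\]
both maps being zero in lower degrees. Under our identification,
\[
B \xi = \omega \otimes \xi + \sum_{j \geq 0} q^j M_j \xi, \qquad B^\ast = 1 + \varepsilon \quad \text{on } \mc{T}_+.
\]

For a linear map $R$ on $\mc{T}$, let $\widetilde{R} = \sum_{i \geq 0} 1^{\otimes i} \otimes R$, where the $i$'th term vanishes in degrees less than $i$. Let $R_{k,m} : H^{\otimes m} \rightarrow H^{\otimes k}$ be the components of $R$. Let $\kappa$ be the norm of the multiplication $H \otimes H \rightarrow H$, and fix $\theta \geq \max(2, 4 \kappa \sqrt{\lambda})$. Consider the Banach space of those $R$ which raise the degree by at most one and satisfy
\[
\abs{R} = \sum_{k,m} \theta^k 2^m \norm{R_{k,m}} < \infty.
\]
Here the norms are for the usual inner products, so this space does not depend on $q$. Since $M_j$ commutes with $1^{\otimes i} \otimes R$ for $i > j$,
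\begin{equation}
\label{Eq:Estimates}
\begin{gathered}
\abs{\varepsilon R} \leq \sqrt{\lambda} \, \theta^{-1} \abs{R}, \qquad \abs{\mathsf{m} (1 \otimes R)} \leq 2 \kappa \abs{R}, \qquad \abs{R M_j} \leq \abs{R}, \\
\bigl| [M_j, \widetilde{R}] \bigr| \leq 2 \sum_{i=0}^j (2 \theta)^i \abs{R} \leq 4 (2 \theta)^j \abs{R}.
\end{gathered}
\end{equation}
For $\abs{q} \leq 1/4$, it follows from \eqref{Eq:Near-one} and reversal that the concatenation $\F \otimes H^{\otimes m} \rightarrow \F$, and its inverse on its range, have norm at most $2^m$. Applying this to each component, we see that $\widetilde{R}$ is bounded on $\F$, with norm at most $\abs{R}$.

Let $U_0$ send $\Omega$ to $f$ and vanish on $\mc{T}_+$. Consider the equation $V = \mathsf{m}(1 \otimes G)$ for an unknown $V$, where
\[
U = U_0 + \varepsilon V, \qquad \Phi = \widetilde{U} + \widetilde{V}, \qquad G = U + \sum_{j \geq 1} q^j \bigl( [M_j, \Phi] + U M_j \bigr).
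\]
Its right-hand side is affine in $V$. By \eqref{Eq:Estimates}, at $q = 0$ the linear part has norm at most $1/2$. For small $q$, the linear part changes by $O(\abs{q})$ and the constant part by $O(\abs{q} \norm{f})$. So there is a unique solution, within $O(\abs{q} \norm{f})$ of the solution at $q=0$. The latter sends $g \in H$ to $gf$ and vanishes in other degrees, and it gives $\Phi = \Phi_f^0$. Thus $\Phi_f = \Phi$ is bounded, satisfies the required estimate, and sends $\Omega$ to $f$.

We check that $\Phi \in \A'$. On $\mc{T}_+$, put $\Psi = 1 \otimes \Phi + V$. Since $V(g \otimes \xi) = \pi(g) M_0 G \xi$, the map $\Psi$ preserves $\mc{T}_+$ and commutes with the action of $\mc{M}$. By the definition of $\widetilde{R}$, we have $\Psi = \Phi - U$ on $\mc{T}_+$. Also $\varepsilon (1 \otimes \Phi) = \Phi \varepsilon$ and $U = \varepsilon V$ there. Hence
\[
B^\ast \Psi = \Phi - U + \Phi \varepsilon + \varepsilon V = \Phi B^\ast.
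\]
Next, $M_j \Phi - \Psi M_j = [M_j, \Phi] + U M_j$ has range in $\mc{T}_+$, and for $j = 0$ it equals $M_0 U$. Therefore
\[
(B \Phi - \Psi B) \xi = \sum_{j \geq 0} q^j (M_j \Phi - \Psi M_j) \xi - V(\omega \otimes \xi) = M_0 G \xi - V(\omega \otimes \xi) = 0.
\]
So $\Phi$ commutes with every $X(g) = B^\ast \pi(g) B$.

Finally, $\Phi_{f_1} \cdots \Phi_{f_n} \Omega = W(f_n) \cdots W(f_1) \Omega$, so $\Omega$ is cyclic for $\A'$.
\end{proof}

The next lemma is a positive commutator argument.

\begin{Lemma}
\label{Lemma:Kernel}
For all sufficiently small $\abs{q}$, $\ker(\Lambda - Z) = \F_0$.
\end{Lemma}

\begin{proof}
Let $Q$ be the projection onto $\ker(\Lambda - Z) \ominus \F_0$. It commutes with $Z$. Write $r = r(e)$, let $\Pi_n$ be the projection onto $r^n \ker r^\ast$, and put $\alpha = \norm{\Pi_0 Q}$. The $\Pi_n$ commute with $N$ and sum to $1$. With $\Pi_{-1} = 0$,
\[
\Pi_n Z = \sqrt{\lambda} \, (r \Pi_{n-1} + r^\ast \Pi_{n+1}) + ([N] + \lambda) \Pi_n.
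\]
On the range of $\Pi_{n+1}$, the operator $r^\ast$ multiplies norms by $\sqrt{[n+1]}$. So for $\abs{q} \leq 1/2$,
\[
\norm{\Pi_{n+1} Q} \leq C \bigl( \norm{\Pi_n Q} + \norm{\Pi_{n-1} Q} \bigr).
\]
Hence $\norm{\Pi_n Q} \leq L^n \alpha$ for a constant $L \geq 2$. Let $\xi$ be a unit vector in the range of $Q$. Its homogeneous components satisfy $\xi_0 = 0$ and $\norm{\xi_m} \leq \sum_{n \leq m} \norm{\Pi_n \xi} \leq 2 L^m \alpha$.

By \eqref{Eq:Relations},
\[
[r^\ast, Z] = \sqrt{\lambda} \sum_{n \geq 0} q^n \Pi_n + q^N r^\ast, \qquad [r^\ast, \Lambda] = q^N \bigl( \ell(e)^\ast + \sqrt{\lambda} \bigr).
\]
Since $\ip{\xi}{[r^\ast, Z - \Lambda] \xi} = 0$, for $\abs{q} L^2 \leq 1/2$ we obtain
\[
\norm{\Pi_0 \xi}^2 \leq \sum_{n \geq 1} \abs{q}^n \norm{\Pi_n \xi}^2 + C \sum_{m \geq 1} \abs{q}^m \norm{\xi_m} \bigl( \norm{\xi_m} + \norm{\xi_{m+1}} \bigr) \leq C' \abs{q} \alpha^2.
\]
Thus $\alpha^2 \leq C' \abs{q} \alpha^2$. For small $\abs{q}$ this forces $\alpha = 0$, and so $Q = 0$.
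\end{proof}

\begin{Thm}
\label{Thm:III}
Let $\mc{M} \neq \mf{C}$ be a finite-dimensional $C^\ast$-algebra with a faithful positive functional such that $\Exp{1} > 1$. There is $q_0 > 0$ such that for $0 < \abs{q} < q_0$, the algebra $\A$ is a type III factor, $\Omega$ is separating for it, and $X(1)$ generates a maximal abelian subalgebra.
\end{Thm}

\begin{proof}
Take $q$ small enough for the last two results. Let $T \in \A$ commute with $\Lambda$. Then
\[
\Lambda T \Omega = T \Lambda \Omega = T Z \Omega = Z T \Omega,
\]
so $T \Omega \in \F_0$. Hence $T$ preserves $\F_0$, and agrees there with a bounded function $g(\Lambda)$. Since $\Omega$ is separating, $T = g(\Lambda)$. This proves the last claim.

Fix a self-adjoint $h \in \mc{M}$ with $\Exp{h} = 0$ and $\Exp{h^2} = 1$. Let $T$ be central with $\varphi[T] = 0$, and put $\xi = T \Omega \in \F_0$. As $T$ commutes with $W(h)$ and $\Phi_h$, we have $W(h) \xi = \Phi_h \xi$. Define $D$ on $\F_0$ by $D e^{\otimes n} = e^{\otimes (n-1)}$ and $D \Omega = 0$, so that $\norm{D} \leq (1 - \abs{q})^{-1/2}$. Then
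\[
W(h) \xi = h \otimes \bigl(1 + \lambda^{-1/2} \ell(e)^\ast \bigr) \xi, \qquad \Phi_h^0 \xi = \bigl( (1 + \lambda^{-1/2} D) \xi \bigr) \otimes h.
\]
Apply $r(h)^\ast$, take the inner product with $\xi$, and use Proposition~\ref{Prop:Right}. We get
\[
\bigl( 1 - \lambda^{-1/2} \norm{D} \bigr) \norm{\xi}^2 \leq \abs{\ip{q^N \xi}{(1 + \lambda^{-1/2} \ell(e)^\ast) \xi}} + C \abs{q} \norm{\xi}^2 \leq C' \abs{q} \norm{\xi}^2,
\]
where the last step uses $\xi \perp \Omega$. Since $\lambda > 1$, for small $\abs{q}$ it follows that $\xi = 0$. So $\A$ is a factor.

We use the following facts from modular theory \cite{Takesaki}. Let $\Delta$ be the modular operator of $\Omega$, and $\sigma_t = \mathrm{Ad}\, \Delta^{it}$. If $\A$ is semifinite, every $\sigma_t$ is inner. If $x \in \A$ and $\varphi[xy] = \varphi[yx]$ for all $y \in \A$, then $\sigma_t(x) = x$. If $x = x^\ast \in \A$, $x' \in \A'$, and $x \Omega = x' \Omega$, then this vector is in the domain of $\Delta$, which sends it to $(x')^\ast \Omega$.

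Suppose that $\A$ is semifinite. Since $\Lambda \Omega = Z \Omega$ and $Z = Z^\ast \in \A'$, we have $\varphi[\Lambda y] = \varphi[y \Lambda]$ for all $y \in \A$. So a unitary implementing $\sigma_t$ commutes with $\Lambda$, and has the form $g_t(\Lambda)$. Let $\F_k$ be the closed span of the tensors with $k$ factors orthogonal to $e$ and all other factors equal to $e$. These spaces are mutually orthogonal, and invariant under $\Lambda$ and $Z$. For every $t$,
\[
\Delta^{it} h = g_t(\Lambda) W(h) \bar{g}_t(\Lambda) \Omega = g_t(\Lambda) \bar{g}_t(Z) h \in \F_1.
\]
The closed span of these vectors reduces $\Delta$, so $\Phi_h^\ast \Omega = \Delta h \in \F_1$. On the other hand, $W(1) h^{\otimes 3} \in \F_3$. Therefore, by \eqref{Eq:Anomaly},
\[
0 = \ip{\Phi_h^\ast \Omega}{W(1) h^{\otimes 3}} = \varphi[W(1) W(h,h,h) W(h)] = - q (1-q).
\]
This contradiction shows that $\A$ is of type III.
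\end{proof}

\section{Large finite families}
\label{Sec:Large}

In this section $\mc{M} = \mf{C}^d$, and each minimal projection has weight $\tau > 0$. So $\A$ is generated by $d$ variables with the $q$-Poisson distribution of rate $\tau$, and $\lambda = d \tau$.

\begin{Thm}
\label{Thm:Large}
For every $0 < \abs{q} < 1$ and $\tau > 0$ there is $d_0$ such that $\A = \set{Z}'$ for all $d \geq d_0$. In particular, $\A$ is of type I, its center is $\set{Z}''$, and $\Omega$ is not separating.
\end{Thm}

We will approximate annihilation operators by polynomials, and then correct the approximations so that they kill $\Omega$ exactly. From now on, constants may depend on $q$ and $\tau$, but not on $d$.

\begin{Notation}
Let $e_1, \ldots, e_d$ be the normalized minimal projections, an orthonormal basis of $H$, so that $e = d^{-1/2} \sum e_i$. Put
\[
\ell_i = \ell(e_i), \quad a_i = \ell_i^\ast, \quad s_i = \ell_i + a_i, \quad n_i = \ell_i a_i, \quad x_i = s_i + \tau^{-1/2} n_i.
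\]
The $x_i$ generate $\A$. Also put
\[
P = \ket{e} \bra{e}, \qquad A^\perp = (1-P) A, \qquad \Lambda' = d^{-1/2} \sum_i x_i = s(e) + \lambda^{-1/2} A^\ast A.
\]
Let $A_m : \F \rightarrow H^{\otimes m} \otimes \F$ be the adjoint of concatenation. By \eqref{Eq:Relations},
\begin{equation}
\label{Eq:Normal-order}
A_m \ell(h) = \Theta_m (h \otimes A_{m-1}) + q^m (1 \otimes \ell(h)) A_m,
\end{equation}
where $\Theta_m$ is a linear combination of permutations of $H^{\otimes m}$ with coefficients $1, q, \ldots, q^{m-1}$.

For finite-dimensional Hilbert spaces $E, E'$, a \emph{normal series} is an operator $E \otimes \F \rightarrow E' \otimes \F$ of the form
\[
y = \sum_{k,m \geq 0} (1 \otimes A_k^\ast) (R_{k,m} \otimes 1) (1 \otimes A_m), \qquad \norm{y}_\rho = \sum_{k,m} \rho^{k+m} \norm{R_{k,m}} < \infty.
\]
Here $R_{k,m} : E \otimes H^{\otimes m} \rightarrow E' \otimes H^{\otimes k}$, and $\rho \geq (1 - \abs{q})^{-1/2}$, so that $\norm{y} \leq \norm{y}_\rho$. The coefficients are determined by evaluating $y$ in degrees $0, 1, 2, \ldots$ in turn. The \emph{order} of $y$ is the largest $k$ or $m$ which occurs. By the adjoint of \eqref{Eq:Normal-order}, left multiplication by $1 \otimes A$ increases $\norm{\cdot}_\rho$ by a factor of at most $\rho + (1 - \abs{q})^{-1} \rho^{-1} \leq 2 \rho$. For $1 \otimes A^\ast$ the factor is $\rho$. Hence
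\begin{equation}
\label{Eq:Product}
\norm{y y'}_\rho \leq 2^k \norm{y}_\rho \norm{y'}_\rho \quad \text{if $y$ has order at most $k$}.
\end{equation}

We write $y = O(\delta)$ if $y$ has order bounded independently of $d$ and coefficients of norm at most $C \delta$. By \eqref{Eq:Product}, such estimates can be multiplied. For operators $y_1, \ldots, y_d$ on $\F$, put $\row(y_i) = \sum_i y_i \bra{e_i}$ and $\diag(y_i) = \sum_i \ket{e_i} y_i \bra{e_i}$. If $y_i = O(\delta)$ uniformly in $i$, then $\diag(y_i) = O(\delta)$ and $\row(y_i) = O(\delta \sqrt{d})$. Note that $\row(\ell_i) = A^\ast = O(1)$.
\end{Notation}

\begin{Lemma}
\label{Lemma:Ideal}
There is $\rho$, depending only on $q$, with the following property. Let $\lambda \geq 4/(1 - \abs{q})$, let $S$ be a projection commuting with $\Lambda$, and put $\alpha = \|A^\perp S\|$. Every normal series $y : \F \rightarrow E \otimes \F$ with $y P_0 = 0$ satisfies
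\[
\norm{y S} \leq \norm{y}_\rho \alpha.
\]
Moreover, if $\alpha = 0$ then $S \leq P_0$.
\end{Lemma}

\begin{proof}
Put $G_m = (1 - P^{\otimes m}) A_m$ and $\alpha_m = \norm{G_m S}$. Then $\alpha_0 = 0$ and $\alpha_1 = \alpha$. Since $1 - P^{\otimes (m+1)} = (1-P) \otimes 1 + P \otimes (1 - P^{\otimes m})$,
\[
\alpha_{m+1} \leq \norm{A}^m \alpha + \norm{G_m \ell(e)^\ast S}.
\]
As $\Theta_m$ commutes with $P^{\otimes m}$, equation \eqref{Eq:Normal-order} gives
\begin{align*}
G_m \ell(e) & = \Theta_m (e \otimes G_{m-1}) + q^m (1 \otimes \ell(e)) G_m, \\
G_m A^\ast A & = \Theta_m G_m + q^m \sum_i (1 \otimes \ell_i) G_m a_i.
\end{align*}
The last sum, multiplied on the right by $S$, has norm at most $\norm{A} \norm{(1 \otimes G_m) A S} \leq \norm{A} \alpha_{m+1}$. Now substitute $\ell(e)^\ast = \Lambda' - \ell(e) - \lambda^{-1/2} A^\ast A$ and use $\Lambda' S = S \Lambda'$. We obtain, with $C$ depending only on $q$,
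\[
\alpha_{m+1} \leq \norm{A}^m \alpha + C (\alpha_m + \alpha_{m-1}) + \lambda^{-1/2} \norm{A} \alpha_{m+1}.
\]
The last coefficient is at most $1/2$. Hence $\alpha_m \leq \rho^m \alpha$ for a suitable $\rho \geq (1 - \abs{q})^{-1/2}$.

If $y P_0 = 0$, then applying $y$ to $\Omega, e, e^{\otimes 2}, \ldots$ in turn shows that $R_{k,m} e^{\otimes m} = 0$ for all $k, m$. So each $A_m$ in the series may be replaced by $G_m$, and the estimate follows. If $\alpha = 0$, then $G_m S = 0$ for all $m$. Since $A_m$ is injective in degree $m$, the degree $m$ component of any vector in the range of $S$ is then a multiple of $e^{\otimes m}$.
\end{proof}

We fix this $\rho$. The next lemma starts from an average over the generators, of the kind used for $q$-Gaussian operators in \cite{BKS} and, in norm, in Lemma~2.1 of \cite{Ding-Yang}. The error for each generator is $O(d^{-1/2})$, which by itself only gives $O(1)$ for a row. The point is that the large part of the error in the row vanishes on $e^\perp$.

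\begin{Lemma}
\label{Lemma:Rows}
Let $z$ be a fixed polynomial in two non-commuting variables. Suppose that $z_i = z(s_i, n_i)$ has the form $\ell_i (c + \ell_i w_i)$, where $c$ is a scalar and $w_i$ is a fixed polynomial in $\ell_i, a_i$. Then there is an operator $Y_z : H \otimes \F \rightarrow \F$, with entries in $\A$, such that
\[
Y_z = \row(n_i z_i) (1-P) + O(d^{-1/2}).
\]
\end{Lemma}

\begin{proof}
For $j \neq i$, use \eqref{Eq:Relations} to move creation operators to the left in $x_j x_i x_j$. The result is $q s_i + q^2 \tau^{-1/2} n_i$, plus a fixed linear combination of normally ordered monomials $M(i,j)$. Each of these contains the index $j$, and contains $a_i$ at most once. So the element
\[
n_i' = \frac{\sqrt{\tau}}{q (1-q)} \Bigl( q x_i - \frac{1}{d-1} \sum_{j \neq i} x_j x_i x_j \Bigr)
\]
of $\A$ equals $n_i + \eta_i$, where $\eta_i$ is a fixed linear combination of the sums $\frac{1}{d-1} \sum_{j \neq i} M(i,j)$. The coefficient of $\sum_{j \neq i} M(i,j)$ is a sum of $d-1$ matrix units lying in distinct rows or in distinct columns, so its norm is at most $\sqrt{d}$. Thus $\eta_i = O(d^{-1/2})$. Put $s_i' = x_i - \tau^{-1/2} n_i'$ and $z_i' = z(s_i', n_i')$. Then $z_i' - z_i = O(d^{-1/2})$. We take $Y_z = \row(n_i' z_i') (1-P)$.

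We claim that for some $G = O(d^{-1/2})$ which does not depend on $i$,
\begin{equation}
\label{Eq:Row}
\row(\eta_i \ell_i) = \row(G) + O(d^{-1/2}).
\end{equation}
Put $M(i,j) \ell_i$ in normal order. Each resulting monomial $M'(i,j)$ still contains $j$. Since $a_i$ occurred at most once, it either contains $\ell_i$ or does not contain $i$ at all. In the first case, the coefficients of $\sum_{j \neq i} M'(i,j)$ for different $i$ have orthogonal ranges. So the row formed by these sums is still $O(\sqrt{d})$. In the second case $M'(i,j) = M'(j)$, and
\[
\sum_{j \neq i} M'(j) = \sum_j M'(j) - M'(i).
\]
The first term is $O(\sqrt{d})$ and is independent of $i$, and $\row(M'(i)) = O(\sqrt{d})$. Dividing by $d-1$ proves \eqref{Eq:Row}.

Multiplying \eqref{Eq:Row} by $\diag(c + \ell_i w_i)$,
\[
\row(\eta_i z_i) = c \row(G) + G A^\ast \diag(w_i) + O(d^{-1/2}) = c \row(G) + O(d^{-1/2}).
\]
Here $\row(G) (1-P) = 0$. Finally,
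\[
\row(n_i' z_i' - n_i z_i) = \row(\eta_i z_i) + A^\ast \diag\bigl(a_i (z_i' - z_i)\bigr) + \row\bigl(\eta_i (z_i' - z_i)\bigr),
\]
and the last two terms are $O(d^{-1/2})$.
\end{proof}

We will use three polynomials. Omit the index $i$, and put
\[
u = a \ell = 1 + qn, \qquad v = 1 - (1-q) n.
\]
On the eigenspace where $n = [m]$, we have $u = [m+1]$ and $v = q^m$. The relations $n \ell = \ell u$, $v \ell = q \ell v$, and $a v = q v a$ show that
\[
z^{(1)} = \frac{s v - q v s}{1 - q^2} = \ell v, \qquad z^{(2)} = \frac{n^2 - n}{q} = \ell^2 a^2, \qquad z^{(3)} = z^{(1)} + b z^{(2)} s
\]
satisfy the hypothesis of Lemma~\ref{Lemma:Rows}. We take $b = 2 (1 - \abs{q})^{-2}$, so that $v + b n u \geq 1$. Then
\begin{equation}
\label{Eq:Three}
n z^{(1)} = \ell u v, \qquad n z^{(2)} = \ell u n a, \qquad n z^{(3)} = \ell u (v + b n u) + b \ell u n a^2.
\end{equation}

The third polynomial provides a substitute for the Wick map, with bounds uniform in $d$. For $\xi \in E \otimes \F$ with homogeneous components $\xi_m$, denote $\abs{\xi}_\sigma = \sum_m \sigma^m \norm{\xi_m}$.

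\begin{Lemma}
\label{Lemma:Inverse}
There is $\sigma \geq 1$ such that for all large $d$, all $E$, and all $\xi \in E \otimes \F$ with $\abs{\xi}_\sigma < \infty$, there is a normal series $y_\xi : \F \rightarrow E \otimes \F$, with entries in $\A$, such that
\[
y_\xi \Omega = \xi, \qquad \norm{y_\xi}_\rho \leq 4 \abs{\xi}_\sigma.
\]
\end{Lemma}

\begin{proof}
Let $Y = Y_{z^{(3)}} + \Lambda' \bra{e}$. Its entries are in $\A$, and $Y = O(1)$. Let $k$ bound its order, and let $L \geq 1$ be a constant bounding $2^k \norm{Y}_\rho$. By \eqref{Eq:Three}, $Y = Y_+ + Y_- + O(d^{-1/2})$, where $Y_- = O(1)$ lowers the degree in $\F$ by one, and
\[
Y_+ = A^\ast \bigl( D (1-P) + P \bigr), \qquad D = \diag\bigl(u_i (v_i + b n_i u_i)\bigr) \geq 1 - \abs{q}.
\]
The operator $D(1-P) + P$ preserves degrees. It is block triangular, with diagonal blocks $(1-P) D (1-P)$ and $P$. So by \eqref{Eq:Bozejko}, $Y_+$ is an isomorphism onto $\Omega^\perp$, whose inverse has norm at most a constant $C$. Let $J$ be this inverse, extended by $J \Omega = 0$.

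We suppress identity operators on the auxiliary spaces. Since $J$ lowers the degree by one, its norm with respect to $\abs{\cdot}_\sigma$ is at most $C/\sigma$. The corresponding norm of $Y - Y_+$ is at most $C' (\sigma^{-1} + \sigma^k d^{-1/2})$. Choose first $\sigma \geq 4 C L$, and then $d$, so large that this is at most $1$. Then $\zeta = (1 + (Y - Y_+) J)^{-1} \xi$ exists, and $\abs{\zeta}_\sigma \leq 2 \abs{\xi}_\sigma$. Write its degree zero component as $c_0 \otimes \Omega$, and put $\xi' = J \zeta \in E \otimes H \otimes \F$. Then
\[
\xi = c_0 \otimes \Omega + Y \xi', \qquad \norm{c_0} \leq 2 \abs{\xi}_\sigma, \qquad \abs{\xi'}_\sigma \leq (2L)^{-1} \abs{\xi}_\sigma.
\]
Repeat this for $\xi'$, with $E \otimes H$ in place of $E$, and so on. We obtain $c_m \in E \otimes H^{\otimes m}$ with $\norm{c_m} \leq 2 (2L)^{-m} \abs{\xi}_\sigma$. Let $Y^{(m)} : E \otimes H^{\otimes m} \otimes \F \rightarrow E \otimes \F$ be the composition of the $m$ successive copies of $Y$. By \eqref{Eq:Product}, $\|Y^{(m)}\|_\rho \leq L^m$. So the remainder after $m$ steps has norm at most $2^{-m} \abs{\xi}_\sigma$, and $y_\xi = \sum_m Y^{(m)} \ket{c_m}$ has the required properties.
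\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Large}]
By Lemma~\ref{Lemma:Rows} and \eqref{Eq:Three}, for $j = 1, 2$,
\[
Y_{z^{(j)}}^\ast = (1-P) D_j A + O(d^{-1/2}), \qquad D_1 = \diag(u_i v_i), \quad D_2 = \diag(\ell_i u_i n_i).
\]
Both $D_1 - 1$ and $D_2$ have the form $\diag(\ell_i w_i a_i)$, with $w_i$ a fixed polynomial in $\ell_i, a_i$. The only coefficient of $\diag(a_i) P$ sends $e \otimes e_i$ to $d^{-1/2} e_i$ and vanishes on $e^\perp \otimes H$, so $\diag(a_i) P = O(d^{-1/2})$. Together with its adjoint, this gives $[D_j, P] = O(d^{-1/2})$. Let $\mc{Y}$ be the column with entries $Y_{z^{(1)}}^\ast, Y_{z^{(2)}}^\ast$, and $\mc{D}$ the column with entries $D_1, D_2$. Then
\[
\mc{Y} = \mc{D} A^\perp + O(d^{-1/2}), \qquad \mc{D}^\ast \mc{D} = \diag(u_i^2 v_i^2 + n_i^2 u_i^3) \geq (1 - \abs{q})^5.
\]
In particular $\abs{\mc{Y} \Omega}_\sigma \leq C d^{-1/2}$. By Lemma~\ref{Lemma:Inverse}, the operator $y = \mc{Y} - y_{\mc{Y} \Omega}$ has entries in $\A$, and satisfies
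\[
y \Omega = 0, \qquad \|y - \mc{D} A^\perp\|_\rho \leq C d^{-1/2}.
\]

Let $S \in \A$ be the projection onto $\overline{\A' \Omega}$. Then $y S = 0$. By Lemma~\ref{Lemma:R}, $P_0 \leq S$. Also $S$ commutes with $\Lambda$, because $\Lambda T \Omega = T Z \Omega$ for $T \in \A'$. Both $y$ and $A^\perp$ vanish on $\F_0$. So for large $d$, Lemma~\ref{Lemma:Ideal} gives
\[
(1 - \abs{q})^{5/2} \|A^\perp S\| \leq \|\mc{D} A^\perp S\| = \|(y - \mc{D} A^\perp) S\| \leq C d^{-1/2} \|A^\perp S\|.
\]
If $d$ is large enough, this forces $A^\perp S = 0$. By the same lemma, $P_0 = S \in \A$. Since $\Lambda = X(1) \in \A$, Lemma~\ref{Lemma:Criterion}(a) shows that $\A' = \set{Z}''$.
\end{proof}

\begin{Remark}
Theorems~\ref{Thm:III} and \ref{Thm:Large} together show that for fixed $\tau$, the number $q_0$ must tend to zero as $d$ grows. We have not located the boundary between the two regimes, and we do not know whether type I and type III summands can occur together between them. We also leave open the Connes subtype of the factors in Theorem~\ref{Thm:III}.
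\end{Remark}

\end{document}
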